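\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{url}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Elliptic systems and definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homogeneous system of partial differential equations with constant
coefficients is elliptic if and only if each of its solutions on $\R^n$ is a polynomial
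or defines the integers over the real field. If the system is elliptic and its
coefficients are algebraic numbers, its definable entire solutions over any o-minimal
field are polynomials. This extends theorems of Miller on harmonic functions and of
Peterzil--Starchenko on holomorphic functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P(\xi)=\sum_{|\alpha|=m}a_\alpha\xi^\alpha$ be a homogeneous polynomial of degree
$m\ge 1$ in $n$ variables whose coefficients are real $q\times p$-matrices. A
{\it solution} is a $C^m$-map $u$ from an open subset of $\R^n$ to $\R^p$ with
$P(\partial)u=0$. It is {\it entire} if its domain is $\R^n$. We call $P$ {\it elliptic}
if $P(\xi)$ is injective for all $\xi\in\R^n\setminus\{0\}$. Examples are the Laplace
operator and its powers, the Cauchy--Riemann equations in any number of variables, and
the Dirac and Lam\'e systems.

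We say that $u$ {\it defines $\Z$} if the set of integers is definable, with parameters,
in the structure $(\R,+,\cdot,u)$. In that case the structure defines every Borel set and
its theory is undecidable. Not defining $\Z$ is the weakest of the usual tameness
conditions on an expansion of the real field, see~\cite[Sec.~1]{HM20}. It follows from
o-minimality, but it also allows for infinite discrete sets and for some Cantor sets.

\begin{thm}\label{thm:real}
The system $P$ is elliptic if and only if every entire solution is a polynomial or
defines $\Z$.
\end{thm}

If the entries of the $a_\alpha$ are real algebraic numbers, the equation
$P(\partial)u=0$ makes sense over every real closed field.

\begin{thm}\label{thm:nonarch}
Let $P$ be elliptic with real algebraic coefficients, and let $R$ be an o-minimal
expansion of a real closed field. Then every definable $C^m$-map $u\colon R^n\to R^p$
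with $P(\partial)u=0$ is a polynomial.
\end{thm}

\begin{rmks}\label{rmks:intro}
\leavevmode
\begin{itemize}
\item[(1)] The closest earlier result is Miller's theorem~\cite{Mil} that a harmonic
function $u$ on $\R^n$ is a polynomial if $(\R,+,\cdot,u)$ is o-minimal. The case of
exponential terms is due to Borgard--Miller~\cite{BM24}. For the Cauchy--Riemann
equations, Theorem~\ref{thm:nonarch} is due to Peterzil--Starchenko~\cite{PS01,PS03}.
\item[(2)] Miller's theorem leaves three problems: whether a non-polynomial harmonic
function can be tame in some weaker sense, whether the theorem holds over all real closed
fields, and for which other homogeneous systems it holds. The two theorems above settle
them. To our knowledge both are new already for harmonic functions in $n\ge 3$ variables.
We claim no novelty for holomorphic functions of one variable, where Wiman--Valiron theory
supplies the necessary analysis.
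\item[(3)] Theorem~\ref{thm:nonarch} is not a formal consequence of the case $R=\R$. A
sentence can hold in all o-minimal expansions of the real field and fail in another
o-minimal field~\cite{HP07}.
\item[(4)] The proof of Theorem~\ref{thm:real} gives a statement free of logic. If $P$ is
elliptic and $u$ is a non-polynomial entire solution, then the zero set of some non-zero
component of $u$ has Assouad dimension $n$.
\item[(5)] The growth of a harmonic function is controlled by the volume of its zero set,
by work of Logunov~\cite{Log18}, Logunov--Priya--Sartori~\cite{LPS23} and
Wang~\cite{Wan26}. See~\cite[Thm.~2.8]{LWY25} for scalar equations of second order. In an
o-minimal structure on $\R$ a definable hypersurface has volume $O(r^{n-1})$ in a ball of
radius $r$. There is no such bound in the setting of Theorem~\ref{thm:real}, as the set
$2^{\Z}\times\R^{n-1}$ does not define $\Z$~\cite{vdD85}. We do not use these results.
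\end{itemize}
\end{rmks}

Both theorems come from one analytic statement, Theorem~\ref{thm:doubling}. It says that
a solution satisfies a uniform doubling inequality as soon as every ball contains a ball
of comparable size on which no component changes sign. A theorem of Hieronymi--Miller,
recalled in Section~\ref{sec:remdef}, provides such balls if $u$ does not define $\Z$. In
Section~\ref{sec:reduction} we rescale at a weighted maximum, as in the Wiman--Valiron
method~\cite{Hay74}, and so reduce to entire solutions bounded by a real exponential. In
Section~\ref{sec:exp} we divide by this exponential and show that the bounded quotient has
to oscillate. Esnault--Kerz~\cite[Sec.~5]{EK25} use this device for irregular singular
ordinary differential equations, where the quotient is explicit. Here we only know that
its Fourier transform has compact support not containing the origin. Related arguments
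appear in~\cite{EN04}, on sign changes forced by a spectral gap, and in~\cite{BD18}, on
Fourier support and porous sets. Section~\ref{sec:nonarch} carries the doubling
inequality over to an arbitrary o-minimal field by taking standard parts.

\smallskip

The doubling inequality needs only continuous leading coefficients, so it also controls
singularities. Let $\Omega\subset\R^n$ be a bounded domain and let $d(x)$ be the distance
from $x$ to its boundary. We say that $\Omega$ has {\it short chains} if there are
$x_0\in\Omega$ and $A>0$ such that for each $x\in\Omega$ there are points
$x_0,x_1,\ldots,x_k=x$ in $\Omega$ with
\[
k\le A(1+|\log d(x)|),\qquad |x_{j+1}-x_j|\le\tfrac19\min(d(x_j),d(x_{j+1})).
\]
Bounded Lipschitz domains have short chains, and so do punctured balls if $n\ge2$.

\begin{thm}\label{thm:local}
Let $\Omega$ have short chains and let
$L=\sum_{|\alpha|\le m}a_\alpha(x)\partial^\alpha$. Assume that the part of order $m$ is
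continuous and elliptic on $\overline\Omega$, and that $d^{\,m-|\alpha|}a_\alpha$ is
bounded on $\Omega$ for $|\alpha|<m$. Let $u\colon\Omega\to\R^p$ be a non-zero $C^m$-map
with $Lu=0$ which does not define $\Z$. Then there are $C,N>0$ such that for all
$x\in\Omega$
\[
C^{-1}d(x)^{N}\le\sup_{|y-x|<d(x)/8}|u(y)|\le C\,d(x)^{-N}.
\]
\end{thm}

On a punctured ball the upper bound excludes essential singularities, and the lower bound
is the strong unique continuation property. The latter fails for general solutions:
Pli\'s~\cite{Pli61} found an elliptic equation with smooth coefficients and a non-zero
smooth solution of compact support. By Theorem~\ref{thm:local}, every such solution
defines $\Z$.

\begin{cor}\label{cor:multipole}
Let $n\ge 3$. A harmonic function on the complement of a finite subset of $\R^n$ is
semi-algebraic or defines $\Z$.
\end{cor}

Terms of lower order cannot be allowed in Theorem~\ref{thm:real}. The function $e^{x_1}$
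solves $\Delta u=u$ and generates an o-minimal structure~\cite{Wil96}. We do not know
whether real exponentials are the only obstruction.

\begin{question}
Let $P$ be inhomogeneous with elliptic leading part, and let $P(\xi)$ be injective for all
real $\xi\neq0$. Does every non-polynomial entire solution define $\Z$?
\end{question}

\section{Reminder on elliptic systems}\label{sec:remell}

We write $B(x,r)$ for an open Euclidean ball, $B_r$ for $B(0,r)$, and $\nabla^jv$ for the
tuple of partial derivatives of $v$ of order $j$. In this section $P$ is homogeneous and
elliptic. The polynomial
\begin{equation}\label{eq:det}
D(\xi)=\det\bigl(P(\xi)^tP(\xi)\bigr)
\end{equation}
is homogeneous and positive on $\R^n\setminus\{0\}$. By Cramer's rule, $P(\partial)v=0$
implies that $D(\partial)$ annihilates each component of $v$. So the regularity theorem
for scalar elliptic operators~\cite[Thm.~4.4.1 and 7.1.22]{Hor90}, the closed graph
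theorem and scaling give the following classical fact.

\begin{thm}\label{thm:liouville}
A continuous map $v$ with $P(\partial)v=0$ in the sense of distributions is smooth, and
\[
|\nabla^kv(x)|\le C_k\,r^{-k}\sup_{B(x,r)}|v|
\]
for every ball in its domain, where $C_k$ depends only on $P$ and $k$. In particular, an
entire solution which is $O(|x|^\kappa)$ at infinity is a polynomial of degree at most
$\kappa$.
\end{thm}

We also need the interior $L^s$-estimate for small perturbations of $P$. As $P$ may be
overdetermined, we recall the standard argument.

\begin{prop}\label{prop:interior}
Let $1<s<\infty$. There are $\eta,C>0$, depending only on $P$ and $s$, such that
\[
\|v\|_{W^{m,s}(B_1)}\le C\sup_{B_2}|v|
\]
for every $C^m$-map $v$ on a neighborhood of $\overline B_2$ which satisfies
$|P(\partial)v|\le\eta\sum_{j=0}^m|\nabla^jv|$ on $B_2$.
\end{prop}

\begin{proof}
For $|\alpha|=m$ the matrix $\xi^\alpha(P(\xi)^tP(\xi))^{-1}P(\xi)^t$ is homogeneous of
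degree $0$ and smooth away from the origin. Mikhlin's multiplier
theorem~\cite[Thm.~7.9.5]{Hor90} therefore gives
$\|\nabla^m\phi\|_{L^s}\le C\|P(\partial)\phi\|_{L^s}$ for compactly supported $C^m$-maps
$\phi$.

Let $\eta\le1$, let $1\le t<t+h\le2$ and put $F(t)=\|\nabla^mv\|_{L^s(B_t)}$. Take
$\phi=\zeta v$, where $\zeta$ is equal to $1$ on $B_t$, is supported in $B_{t+h}$ and
satisfies $|\nabla^j\zeta|\le Ch^{-j}$ for $j\le m$. We get
\[
F(t)\le C\eta F(t+h)+C\sum_{j<m}h^{j-m}\|\nabla^jv\|_{L^s(B_{t+h})}.
\]
On balls with radius in $[1,2]$ one has the interpolation inequality~\cite[Thm.~5.2]{AF03}
\[
\|\nabla^jv\|_{L^s}\le C\bigl(\lambda^{m-j}\|\nabla^mv\|_{L^s}+\lambda^{-j}\|v\|_{L^s}\bigr),
\qquad 0<\lambda\le1.
\]
With $\lambda=\eta h$ it yields
\[
F(t)\le C_1\eta F(t+h)+C_1(\eta h)^{-m}\sup_{B_2}|v|,
\]
where $C_1$ does not depend on $\eta$. Fix $\eta$ with $C_1\eta\le2^{-m-1}$ and iterate
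along $t=2-2^{-k}$. Since $F(2)$ is finite, we obtain $F(1)\le C\sup_{B_2}|v|$. The lower
derivatives are bounded by interpolation.
\end{proof}

\section{Reminder on definable sets}\label{sec:remdef}

The {\it Assouad dimension} of $E\subset\R^n$ is the infimum of the numbers $s\ge 0$ for
which there is a constant $C$ such that, for all $x\in\R^n$ and all $0<\rho<r<\infty$, the
set $E\cap B(x,r)$ is covered by at most $C(r/\rho)^s$ balls of radius $\rho$. The only
model theory which enters Theorems~\ref{thm:real} and~\ref{thm:local} is the following
case of~\cite[Thm.~A]{HM20}.

\begin{thm}[Hieronymi--Miller]\label{thm:HM}
In an expansion of the real field which does not define $\Z$, a closed definable subset of
$\R^n$ with empty interior has Assouad dimension at most $n-1$.
\end{thm}

Over an o-minimal field $R$ we use the monotonicity theorem, uniform finiteness, the
existence of suprema of bounded definable subsets of $R$, and the calculus of definable
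functions, including the extreme value theorem, the mean value theorem and Taylor's
formula. See~\cite{vdD98}. The role of Theorem~\ref{thm:HM} is played by the next result,
from~\cite{BO04}.

\begin{thm}[Berarducci--Otero]\label{thm:BO}
Let $E\subset R^n$ be definable of dimension $<n$ and contained in a box with rational
vertices. Then $E$ is covered by finitely many closed boxes with rational vertices whose
total volume is smaller than any given positive rational number.
\end{thm}

The property of definable maps that matters to us is the following.

\begin{defn}\label{def:nonosc}
A map {\it keeps its signs} on a set if each of its components is either everywhere
$\ge0$ or everywhere $\le0$ on that set. Let $0<c<1$ and let $\Omega\subset\R^n$ be open.
A continuous map $u\colon\Omega\to\R^p$ is {\it $c$-non-oscillating} if every ball
$B(x,r)\subset\Omega$ contains a ball of radius $cr$ on which $u$ keeps its signs.
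\end{defn}

This property is preserved, with the same $c$, by restriction to open subsets, by
translations and dilations of $\R^n$, and by multiplication with positive continuous
functions.

\begin{lem}\label{lem:nonosc}
Let $u\colon\Omega\to\R^p$ be continuous, and let $E$ be the union of the boundaries in
$\R^n$ of the open sets $\{u_i>0\}$, $1\le i\le p$. If $E$ has Assouad dimension $<n$, then
$u$ is $c$-non-oscillating for some $c$. This is the case if $u$ does not define $\Z$.
\end{lem}

\begin{proof}
There are $s<n$ and $C$ such that, for $c\le\frac12$, each set $E\cap B(x,r)$ is covered by
at most $Cc^{-s}$ balls of radius $cr$. Choose $c$ with $Cc^{-s}(2c)^n<2^{-n}$. Comparing
volumes, we find $y\in B(x,r/2)$ outside all the concentric balls of radius $2cr$. Then
$B(y,cr)$ lies in $B(x,r)$ and misses $E$. Being connected, it is contained in
$\{u_i>0\}$ or disjoint from it, for each $i$.

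The set $E$ is closed, nowhere dense and definable in $(\R,+,\cdot,u)$. So the last
assertion follows from Theorem~\ref{thm:HM}.
\end{proof}

Definition~\ref{def:nonosc} also survives passage to a limit.

\begin{lem}\label{lem:limit}
Let $v_k$ be $c$-non-oscillating on $B_{r_k}$, where $r_k\to\infty$. If the $v_k$ converge
locally uniformly to $v\colon\R^n\to\R^p$, then $v$ is $c$-non-oscillating.
\end{lem}

\begin{proof}
Fix $B(x,r)$. For large $k$ the map $v_k$ keeps its signs on a ball
$B(y_k,cr)\subset B(x,r)$. Along a subsequence these signs do not depend on $k$ and $y_k$
tends to a point $y$. Then $v$ keeps its signs on $B(y,cr)\subset B(x,r)$.
\end{proof}

\section{Reduction to an exponential bound}\label{sec:reduction}

We first state the doubling inequality and derive the results over $\R$ from it. We then
reduce it to a statement on entire solutions which is proved in Section~\ref{sec:exp}.

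\smallskip

Let $\Lambda\ge1$ and let $\omega\colon[0,\infty)\to[0,\infty)$ be non-decreasing with
$\omega(t)\to0$ for $t\to0$. An operator
$L=\sum_{|\alpha|\le m}a_\alpha(x)\partial^\alpha$ on $B_4$ is {\it of type}
$(\Lambda,\omega)$ if for all $x,y\in B_4$
\begin{itemize}
\item $|a_\alpha(x)|\le\Lambda$ for $|\alpha|\le m$;
\item $|a_\alpha(x)-a_\alpha(y)|\le\omega(|x-y|)$ for $|\alpha|=m$;
\item $\bigl|\sum_{|\alpha|=m}\xi^\alpha a_\alpha(x)b\bigr|\ge\Lambda^{-1}|\xi|^m|b|$ for
$\xi\in\R^n$ and $b\in\R^p$.
\end{itemize}

\begin{thm}\label{thm:doubling}
There is a constant $C_0\ge 1$, depending only on $n,m,p,q,\Lambda,\omega$ and $c$, such
that
\[
\sup_{B_2}|u|\le C_0\sup_{B_1}|u|
\]
for every $c$-non-oscillating $C^m$-map $u\colon B_4\to\R^p$ which is annihilated by an
operator of type $(\Lambda,\omega)$.
\end{thm}

For a homogeneous elliptic $P$ with constant coefficients we may translate and dilate.
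Thus there is $C_0=C_0(P,c)$ such that every $c$-non-oscillating solution on $B(x,4r)$
satisfies
\begin{equation}\label{eq:doubling}
\sup_{B(x,2r)}|u|\le C_0\sup_{B(x,r)}|u|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
``$\Leftarrow$'' If $P$ is not elliptic, choose non-zero real vectors $\xi$ and $b$ with
$P(\xi)b=0$. Then $u(x)=(1+(\xi\cdot x)^2)^{-1}b$ is an entire solution. It is not a
polynomial, and it does not define $\Z$ because it is semi-algebraic.

``$\Rightarrow$'' Let $u$ be an entire solution which does not define $\Z$. It is
$c$-non-oscillating for some $c$ by Lemma~\ref{lem:nonosc}. By~\eqref{eq:doubling} we have
$\sup_{B_{2^k}}|u|\le C_0^k\sup_{B_1}|u|$ for all $k\ge 0$. So $u$ is a polynomial by
Theorem~\ref{thm:liouville}.
\end{proof}

The same argument proves Remark~\ref{rmks:intro}(4), since the set $E$ of
Lemma~\ref{lem:nonosc} lies in the union of the zero sets of the non-zero components
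of $u$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:nonosc}, $u$ is $c$-non-oscillating for some $c$. Let $x\in\Omega$ and
$r=d(x)/8$, and put $\mu(x)=\sup_{B(x,r)}|u|$. The map $y\mapsto u(x+ry)$ on $B_4$ is
annihilated by the operator with coefficients $r^{m-|\alpha|}a_\alpha(x+ry)$. We have
$d\ge4r$ on $B(x,4r)$, and $\overline\Omega$ is compact. So this operator is of a type
$(\Lambda,\omega)$ which does not depend on $x$, and Theorem~\ref{thm:doubling} gives
$|u|\le C_0\mu(x)$ on $B(x,d(x)/4)$.

If $|x'-x|\le d(x)/9$, then $d(x')\le\frac{10}9d(x)$, and hence
$B(x',d(x')/8)\subset B(x,d(x)/4)$. It follows that $\mu(x')\le C_0\mu(x)$. Going through a
chain of length $k$ in both directions we find
\[
C_0^{-k}\mu(x_0)\le\mu(x)\le C_0^k\mu(x_0).
\]
As $u$ is not zero, $\mu(x_0)>0$. The theorem follows because
$k\le A(1+|\log d(x)|)$ and $d$ is bounded.
\end{proof}

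\begin{proof}[Proof of Corollary~\ref{cor:multipole}]
Assume that the harmonic function $u$ does not define $\Z$. Near a singular point $a$ it is
$O(|x-a|^{-N})$ by Theorem~\ref{thm:local}. So the principal part of its Laurent series at
$a$ is a finite sum of terms $h_k(x-a)|x-a|^{2-n-2k}$, with $h_k$ a homogeneous harmonic
polynomial of degree $k$, see~\cite[Ch.~10]{ABR01}. These terms are semi-algebraic. After
subtracting all of them and extending by continuity, we are left with an entire harmonic
function which does not define $\Z$. It is a polynomial by Theorem~\ref{thm:real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
It is enough to find an integer $N\ge1$ such that, for every $u$ as in the theorem, the
maximum of
\[
(3-|x|)^N|u(x)|
\]
on $\overline B_3$ is attained in $\overline B_1$. Indeed, we can then take $C_0=3^N$.

Suppose that there is no such $N$. For each $N$ choose a counterexample $u_N$, annihilated
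by an operator with coefficients $a_{\alpha,N}$. The maximum is then positive and is
attained at a point $x_N$ with $1<|x_N|<3$. Put
\[
\delta_N=\frac{3-|x_N|}N,\qquad\nu_N=\frac{x_N}{|x_N|},\qquad
v_N(y)=\frac{u_N(x_N+\delta_Ny)}{|u_N(x_N)|}\quad\text{for }|y|<N.
\]
Then $\delta_N\le2/N$, $|v_N(0)|=1$, and $v_N$ is $c$-non-oscillating. We pass to a
subsequence along which $\nu_N\to\nu$ and $a_{\alpha,N}(x_N)\to a_\alpha$ for
$|\alpha|=m$. The polynomial $P(\xi)=\sum_{|\alpha|=m}a_\alpha\xi^\alpha$ is elliptic.

By concavity of the square root,
\[
|x_N+\delta_Ny|\le|x_N|+\delta_N\,\nu_N\cdot y+\frac{\delta_N^2|y|^2}{2|x_N|}
\le|x_N|+\delta_N\Bigl(\nu_N\cdot y+\frac{|y|^2}N\Bigr).
\]
So the maximality of $x_N$ gives, for $y$ in a fixed compact set and $N$ large,
\begin{equation}\label{eq:expbound}
|v_N(y)|\le\Bigl(1-\frac1N\Bigl(\nu_N\cdot y+\frac{|y|^2}N\Bigr)\Bigr)^{-N}.
\end{equation}
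The right side tends locally uniformly to $e^{\nu\cdot y}$.

The map $v_N$ satisfies
\[
\sum_{|\alpha|\le m}\delta_N^{m-|\alpha|}a_{\alpha,N}(x_N+\delta_Ny)\,\partial^\alpha v_N(y)=0.
\]
Hence on each compact set we have $|P(\partial)v_N|\le\eta_N\sum_{j=0}^m|\nabla^jv_N|$ with
$\eta_N\to0$. Fix $s>n$. By~\eqref{eq:expbound} and Proposition~\ref{prop:interior},
applied around each point, the sequence $v_N$ is bounded in $W^{m,s}$ on every ball. It
follows that $P(\partial)v_N\to0$ in $L^s_{\rm loc}$. By the compact Sobolev embedding, a
subsequence of $v_N$ converges locally uniformly to a map $v$.

By Theorem~\ref{thm:liouville}, $v$ is an entire solution of $P(\partial)v=0$. It satisfies
$|v(0)|=1$ and $|v(y)|\le e^{\nu\cdot y}$, and it is $c$-non-oscillating by
Lemma~\ref{lem:limit}. This contradicts Proposition~\ref{prop:exp} below.
\end{proof}

\section{The exponentially bounded case}\label{sec:exp}

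In this section $P$ is homogeneous and elliptic with constant coefficients, and
$\nu\in\R^n$ is a unit vector.

\begin{prop}\label{prop:exp}
Let $v$ be an entire solution with $|v(y)|\le e^{\nu\cdot y}$ for all $y\in\R^n$. If $v$ is
$c$-non-oscillating for some $c$, then $v=0$.
\end{prop}

The map $w(y)=e^{-\nu\cdot y}v(y)$ is smooth and satisfies
\begin{equation}\label{eq:w}
|w|\le1,\qquad P(\nu+\partial)w=0.
\end{equation}
We use ellipticity twice. The injectivity of $P(\nu)$ forces $w$ to be exponentially small
on large balls where it keeps its signs. Ellipticity at high frequencies prevents $w$ from
being that small at every scale.

\begin{lem}\label{lem:small}
Let $w$ satisfy~\eqref{eq:w}. There are $C,\epsilon>0$ with the following property. If
$\rho\ge1$ and $w$ keeps its signs on $B(x,2\rho)$, then the mean value of $|w|$ on
$B(x,\rho)$ is at most $Ce^{-\epsilon\rho/2}$.
\end{lem}

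\begin{proof}
Multiplying~\eqref{eq:w} by a left inverse of the matrix $P(\nu)$, we get an equation
\begin{equation}\label{eq:gap}
w+\sum_{1\le|\alpha|\le m}b_\alpha\partial^\alpha w=0
\end{equation}
with constant $p\times p$-matrices $b_\alpha$. For $0<\epsilon\le1$ put
\[
\chi(y)=\exp\bigl(-\sqrt{1+\epsilon^2|y|^2}\,\bigr),\qquad
K=\sum_{1\le|\alpha|\le m}(-1)^{|\alpha|}b_\alpha\partial^\alpha\chi.
\]
The derivatives of positive order of $\sqrt{1+|y|^2}$ are bounded, so
$|\partial^\alpha\chi|\le C_\alpha\epsilon^{|\alpha|}\chi$. Fix $\epsilon$ so small that the
operator norm of $K$ is everywhere at most $\chi/(2\sqrt p)$. Let $\chi_z$ and $K_z$ be the
translates of $\chi$ and $K$ centered at $z$. As $w$ is bounded, we can
test~\eqref{eq:gap} against the Schwartz function $\chi_z$, which gives
\[
\int_{\R^n}\chi_zw=-\int_{\R^n}K_zw.
\]
Let $z\in B(x,\rho)$. Then $w$ keeps its signs on $B=B(z,\rho)$, and therefore
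\[
\int_B\chi_z|w|\le\sum_{i=1}^p\Bigl|\int_B\chi_zw_i\Bigr|
\le\sqrt p\,\Bigl|\int_B\chi_zw\Bigr|
\le\frac12\int_B\chi_z|w|+2\sqrt p\int_{\R^n\setminus B}\chi_z.
\]
We have $\chi(y)\le e^{-\epsilon|y|}$ everywhere and $\chi\ge e^{-2}$ on $B_1$. Absorbing the
first term on the right, we obtain $\int_{B(z,1)}|w|\le Ce^{-\epsilon\rho/2}$. To conclude,
cover $B(x,\rho)$ by $O(\rho^n)$ such unit balls.
\end{proof}

The second lemma is the classical convergence of the logarithmic integral of a bounded
function of exponential type~\cite[Ch.~III]{Koo88}, averaged over lines.

\begin{lem}\label{lem:log}
Let $f$ be a component of a map $w$ satisfying~\eqref{eq:w}. If $f(0)\ne0$, then
\[
\int_{|y|>1}\frac{-\log|f(y)|}{|y|^{n+1}}\,dy<\infty.
\]
\end{lem}

\begin{proof}
With $D$ as in~\eqref{eq:det} we have $D(\nu+\partial)f=0$. So the tempered distribution
$\widehat f$ is supported in $\{\xi\in\R^n\,|\,D(\nu+i\xi)=0\}$. This set is compact, since
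the leading homogeneous part $D(i\xi)$ does not vanish for real $\xi\neq0$. By the
Paley--Wiener--Schwartz theorem~\cite[Thm.~7.3.1]{Hor90}, $f$ extends to a holomorphic
function on $\C^n$ with $|f(z)|\le C(1+|z|)^ke^{\sigma|\mathrm{Im}\,z|}$ for some
$C,k,\sigma$.

Choose $0<\tau\le1$ such that $|f(i\tau\theta)|\ge|f(0)|/2$ for all unit vectors
$\theta\in\R^n$. The function $g(\zeta)=e^{i\sigma\zeta}f(\zeta\theta)$ has polynomial growth
in the upper half plane and is bounded by $1$ on $\R$. By the Phragm\'en--Lindel\"of
principle it is bounded by $1$ in the upper half plane. Hence $\log|g(i\tau)|$ is at most
the Poisson integral of the boundary values of $\log|g|$, so that
\[
\frac\tau\pi\int_{\R}\frac{-\log|f(t\theta)|}{t^2+\tau^2}\,dt
\le\sigma\tau-\log\frac{|f(0)|}2.
\]
The integrand is non-negative. Thus $\int_1^\infty-\log|f(t\theta)|\,t^{-2}\,dt$ is bounded
independently of $\theta$, and we integrate over the unit sphere.
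\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
The map $w$ is $c$-non-oscillating. This property and~\eqref{eq:w} are invariant under
translation of $w$. So if $w\neq0$ we may assume that $f(0)\ne0$ for a component $f$
of $w$.

Let $r=3^k$ with $k$ large, and put $\rho=cr/2$. The shell $A_k=\{r<|y|<3r\}$ contains a ball
of radius $r$. It therefore contains a ball $B(x,2\rho)$ on which $w$ keeps its signs. By
Lemma~\ref{lem:small} and Jensen's inequality, the mean value of $-\log|f|$ on $B(x,\rho)$
is at least $\epsilon\rho/2-\log C\ge\epsilon\rho/4$. Since $-\log|f|\ge0$ everywhere, we get
\[
\int_{A_k}\frac{-\log|f(y)|}{|y|^{n+1}}\,dy
\ge\frac{\vol(B_1)\rho^n}{(3r)^{n+1}}\cdot\frac{\epsilon\rho}4
=\frac{\epsilon\vol(B_1)}4\Bigl(\frac c6\Bigr)^{n+1}.
\]
The right side does not depend on $k$, and the shells are disjoint. This contradicts
Lemma~\ref{lem:log}.
\end{proof}

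\section{The non-archimedean case}\label{sec:nonarch}

In this section $P$, $R$ and $u$ are as in Theorem~\ref{thm:nonarch}. By a {\it definable
solution} we mean a definable $C^m$-map $R^n\to R^p$ annihilated by $P(\partial)$. The
Fourier analysis of Section~\ref{sec:exp} is not available over $R$. Instead we
apply~\eqref{eq:doubling} to the standard parts of rescalings of $u$.

\smallskip

Being a polynomial of a given degree is a first order property. So we may replace $R$ by an
elementary extension and assume that it is $\aleph_1$-saturated. An element of $R$ is
{\it finite} if its absolute value is bounded by an integer. The standard part map $\st$
from the finite elements to $\R$ is a surjective ring homomorphism. It fixes the real
algebraic numbers, and its kernel consists of the {\it infinitesimal} elements. By
saturation, a definable function all of whose values are finite is bounded by an integer.

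Let $\Omega\subset\R^n$ be open. We say that a definable map $F$ on $R^n$ has the
{\it standard part} $f$ on $\Omega$ if $f$ is continuous on $\Omega$ and if, for all
$x\in\st^{-1}(\Omega)$, the value $F(x)$ is finite with $\st F(x)=f(\st x)$. If $F$ is
bounded and $\frac12$-H\"older with finite constants on $B_\rho\subset R^n$ for each
rational $\rho<\rho_0\le\infty$, then it has a standard part on the real ball $B_{\rho_0}$.
If $F$ and its first derivatives have standard parts on $\Omega$, then by the mean value
theorem $f$ is $C^1$ and $\partial_if$ is the standard part of $\partial_iF$.

\begin{lem}\label{lem:stnonosc}
There is a rational number $c\in(0,1)$ such that, for all $x\in R^n$ and all positive
$\lambda,r\in R$, any standard part of $z\mapsto\lambda u(x+rz)$ on an open set is
$c$-non-oscillating.
\end{lem}

\begin{proof}
The union $E$ of the boundaries of the sets $\{u_i>0\}$ has dimension $<n$. For
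$x\in R^n$ and $r>0$ let $\beta(x,r)$ be the supremum of the radii of the balls in $B_1$
which miss $\{z\in B_1\,|\,x+rz\in E\}$. By Theorem~\ref{thm:BO} there is such a ball with
rational center and radius. So the definable function $1/\beta$ has finite values, and
$\beta>c$ for a rational number $c>0$. Balls are definably connected. Hence every ball
$B(x,r)\subset R^n$ contains a ball of radius $cr$ on which $u$ keeps its signs. The same
holds for each map $v(z)=\lambda u(x+rz)$.

Let $v$ have a standard part on $\Omega$, and let $B(\st a,\st\rho)\subset\Omega$ be a real
ball. Choose $B(y,c\rho)\subset B(a,\rho)$ on which $v$ keeps its signs. Then the standard
part of $v$ keeps its signs on $B(\st y,c\st\rho)\subset B(\st a,\st\rho)$.
\end{proof}

The next lemma allows us to pass to standard parts in the equation without any bound on
the derivatives of order $m$. It rests on the fact that differentiation commutes with the
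standard part map at generic points, compare Ma\v r\'ikov\'a~\cite{Mar09}.

\begin{lem}\label{lem:stsol}
Let $v$ be a definable solution such that $\nabla^jv$ has a standard part on $\Omega$ for
$0\le j\le m-1$. Then the standard part of $v$ is a solution on $\Omega$.
\end{lem}

\begin{proof}
Write $P(\xi)=\sum_{i=1}^n\xi_iP_i(\xi)$, where the $P_i$ are homogeneous of degree $m-1$
with real algebraic coefficients. Fix a row and let $F_i$ be the entry of
$P_i(\partial)v$ in this row. The $F_i$ are definable $C^1$-functions with
$\sum_i\partial_iF_i=0$, and they have standard parts $f_i$ on $\Omega$. By
Theorem~\ref{thm:liouville} it suffices to show that $\sum_i\partial_if_i=0$ in the sense of
distributions on the interior of each closed box $Q\subset\Omega$ with rational vertices.
Let $Q(R)\subset R^n$ be the box with the same vertices.

By o-minimality there is an integer $k$ such that each segment in $Q(R)$ parallel to the
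$i$-th axis splits into at most $k$ intervals on which $\partial_iF_i$ is monotone and keeps
its sign. On these intervals $F_i$ is monotone, and convex or concave. Taking standard
parts gives the same description of $f_i$ on real segments. A continuous convex function on
a compact interval is absolutely continuous. So $f_i$ is absolutely continuous on each such
segment, with variation at most $2k\sup_Q|f_i|$. By Fubini's theorem the pointwise
derivative $\partial_if_i$ exists almost everywhere on $Q$, is integrable, and is the
distributional derivative.

For $t\in\Q$ let $E_{i,t}$ be the intersection of $Q(R)$ with the boundary of
$\{\partial_iF_i>t\}$. By Theorem~\ref{thm:BO} the closure of $\st(E_{i,t})$ has measure
zero. Let $a$ be an interior point of $Q$ which lies in none of these countably many
closures and at which all $\partial_if_i$ exist. Choose $x$ with $\st x=a$. For each $i$ and
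$t$, some ball around $x$ of rational radius lies in $Q(R)$ and misses $E_{i,t}$. On this
ball $\partial_iF_i$ is either everywhere $>t$ or everywhere $\le t$. The mean value theorem
now gives
\[
\partial_iF_i(x)>t\ \Rightarrow\ \partial_if_i(a)\ge t,\qquad
\partial_iF_i(x)\le t\ \Rightarrow\ \partial_if_i(a)\le t.
\]
As $t\in\Q$ is arbitrary, $\partial_iF_i(x)$ is finite with standard part $\partial_if_i(a)$.
Therefore $\sum_i\partial_if_i(a)=0$ for almost all $a\in Q$.
\end{proof}

Standard parts are provided by an interior estimate over $R$. We prove it by Simon's
scaling argument~\cite{Sim97}, with a standard part in place of a convergent subsequence.

\begin{lem}\label{lem:holder}
Let $v$ be a definable solution with $|v|\le1$ on $B_1$, and let $0<\rho<1$ be rational.
Then for $0\le j\le m-1$ the map $\nabla^jv$ is bounded and $\frac12$-H\"older on $B_\rho$
with finite constants.
\end{lem}

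\begin{proof}
In this proof $C$ denotes integers which depend only on $n,m,p$. Put $d_x=1-|x|$,
$\gamma=m-\frac12$ and $W=\nabla^{m-1}v$. As $W$ is $C^1$, it is Lipschitz on $B_1$ with a
constant in $R$. Hence
\[
S=\sup_{x\ne y\in B_1}\min(d_x,d_y)^\gamma\,\frac{|W(x)-W(y)|}{|x-y|^{1/2}}
\]
exists in $R$. Let $T_x$ be the Taylor polynomial of $v$ of degree $m-1$ at $x\in B_1$. For
$0<t\le\frac12$ and $|h|\le td_x$, Taylor's formula gives
$|v(x+h)-T_x(h)|\le CSt^\gamma$, and so $|T_x(h)|\le1+CSt^\gamma$. The coefficients of a
polynomial of degree $<m$ are fixed rational linear combinations of its values at finitely
many rational points of $B_1$. Applying this to $z\mapsto T_x(td_xz)$, we find
\begin{equation}\label{eq:interpol}
(td_x)^j|\nabla^jv(x)|\le C(1+St^\gamma),\qquad0\le j\le m-1.
\end{equation}
If $S$ is finite, then~\eqref{eq:interpol} with $t=\frac12$ gives the required bounds. The
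H\"older estimates then follow from the definition of $S$ for $j=m-1$, and from the mean
value theorem for $j<m-1$.

Suppose that $S$ is not finite. By~\eqref{eq:interpol} we have
\[
d_x^{m-1}|W(x)|/S\le C\bigl(t^{1-m}/S+t^{1/2}\bigr)
\]
for all rational $t\in(0,\frac12]$. So the left side is infinitesimal for every $x\in B_1$.
Choose $x,y$ with $d_x\le d_y$ for which the expression defining $S$ exceeds $S/2$, and put
$\delta=|x-y|$. Then
\[
(\delta/d_x)^{1/2}<2\bigl(d_x^{m-1}|W(x)|+d_y^{m-1}|W(y)|\bigr)/S,
\]
so $\delta/d_x$ is infinitesimal. As $P(\partial)$ annihilates polynomials of degree $<m$,
the map
\[
V(z)=\frac{v(x+\delta z)-T_x(\delta z)}{S(\delta/d_x)^\gamma}
\]
is a definable solution. Its derivatives of order $\le m-1$ vanish at $0$. For finite $z$ we
have $d_{x+\delta z}\ge d_x/2$. So for finite $z,z'$
\[
|\nabla^{m-1}V(z)-\nabla^{m-1}V(z')|\le2^\gamma|z-z'|^{1/2}.
\]
It follows that $\nabla^jV$ has a standard part on $\R^n$ for $j\le m-1$, and that
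$|V(z)|\le C|z|^\gamma$ for finite $z$. By Lemma~\ref{lem:stsol} and
Theorem~\ref{thm:liouville}, the standard part of $V$ is a polynomial of degree at most
$m-1$. Thus the standard part of $\nabla^{m-1}V$ is constant. But $\nabla^{m-1}V$ vanishes at
$0$ and has norm $>\frac12$ at the unit vector $(y-x)/\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonarch}]
For a definable solution $v$ put $M_v(r)=\sup_{B_r}|v|$. We first show that $M_u$ grows at
most polynomially. Let $c$ be as in Lemma~\ref{lem:stnonosc}, let $C_0=C_0(P,c)$ be as
in~\eqref{eq:doubling}, and fix an integer $N$ with $(17/16)^N>C_0$.

Let $r\in R$ be positive. We claim that the maximum of $(2r-|x|)^N|u(x)|$ on
$\overline B_{2r}$ is attained in $\overline B_r$. Otherwise it is positive and is attained
at a point $x$ with $r<|x|<2r$. Put
\[
d=2r-|x|<|x|,\qquad\nu=\frac x{|x|},\qquad v(z)=\frac{u(x+dz)}{|u(x)|}.
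\]
For $|z|<1$ the maximality of $x$ gives
\[
|v(z)|\le\Bigl(\frac d{2r-|x+dz|}\Bigr)^N.
\]
In particular $|v|\le2^N$ on $B_{1/2}$. By Lemma~\ref{lem:holder}, applied to
$2^{-N}v(z/2)$, and by Lemma~\ref{lem:stsol}, $v$ has a standard part $f$ on the real ball
$B_{1/2}$, and $f$ is a solution. It is $c$-non-oscillating by Lemma~\ref{lem:stnonosc}, and
$|f(0)|=1$.

For $z\in B(-\nu/8,1/16)$ we have $|x+dz|\le|x|-d/16$, and hence $|v(z)|\le(16/17)^N$. Put
$a=-\st(\nu)/8$. The ball $B(a,1/4)$ lies in $B_{1/2}$, and the closure of $B(a,1/8)$
contains $0$. So~\eqref{eq:doubling} gives
\[
1\le\sup_{B(a,1/8)}|f|\le C_0\sup_{B(a,1/16)}|f|\le C_0(16/17)^N<1.
\]
This contradiction proves the claim.

The claim implies $M_u(3r/2)\le4^NM_u(r)$ for all $r>0$. As $(3/2)^4>4$, the definable
function $g(r)=M_u(r)/r^{4N}$ satisfies $g(3r/2)\le g(r)$. By the monotonicity theorem it is
non-increasing for large $r$, and hence bounded there by an element of $R$.

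It remains to show the following for $\kappa\in\frac12\Z$: if $v$ is a definable solution and
$M_v(r)/r^\kappa$ is bounded by an element of $R$ for large $r$, then $v$ is a polynomial of
degree at most $2\kappa$. For $\kappa<0$ this means $v=0$, which holds because $M_v$ is
non-decreasing. For $\kappa\ge0$ we use induction on $2\kappa$, and we may assume $v\ne0$.

Fix $h\in R^n$ and consider the definable solution $v_h(x)=v(x+h)-v(x)$. For large $r>|h|$
apply Lemma~\ref{lem:holder} to $z\mapsto v(4rz)/M_v(4r)$, with $j=0$ and $\rho=\frac12$. This
gives
\[
M_{v_h}(r)\le C\,(|h|/r)^{1/2}M_v(4r)
\]
with a finite constant $C$, which by saturation can be chosen independently of $r$. So
$v_h$ satisfies the hypothesis with $\kappa-\frac12$, and it is a polynomial of degree at
most $2\kappa-1$. By Lagrange interpolation, a pointwise limit of such polynomials is again
one. Therefore each $\partial_iv=\lim_{t\to0}v_{te_i}/t$, with $e_i$ the $i$-th standard basis
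vector, is a polynomial of degree at most $2\kappa-1$. By Taylor's formula, $v$ is a
polynomial of degree at most $2\kappa$.
\end{proof}

\end{document}
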